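\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\syn}{\mathrm{syn}}
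\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\fib}{fib}

\begin{document}
\title{The singular Gersten conjecture of Krishna and Morrow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krishna and Morrow conjectured that the relative $K$-groups of a Noetherian local $\Q$-algebra are detected by a resolution of singularities together with a large infinitesimal thickening of its centre. We prove the conjecture in all degrees $n\ge0$, with no excellence hypothesis, and disprove it in every negative degree. We also prove it for quasi-excellent local rings of positive characteristic, in a stronger form which requires no resolution of singularities.
\end{abstract}

\maketitle

\section{Introduction}
By theorems of Quillen and Panin, the $K$-groups of a regular local ring containing a field embed into those of its fraction field. For a singular ring the kernel can be large. Krishna \cite{Kr} and Morrow \cite{M1} found, in dimension one, that the classes created by the singularity remain visible on its infinitesimal thickenings, and in \cite{KM} they proposed a conjecture to this effect in all dimensions. This paper settles their conjecture and extends it to positive characteristic.

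Our results are simplest to state for isolated singularities. We write $KH$ for Weibel's homotopy $K$-theory.

\begin{thm}\label{thm:isolated}
Let $(A,\fm)$ be a quasi-excellent local ring containing a field, whose punctured spectrum is regular. For each $n\ge0$, the map
\[K_n(A)\To K_n(A/\fm^r)\oplus KH_n(A)\]
is injective for $r\gg0$.
\end{thm}

This was known for reduced one-dimensional rings such that $A\to A/\fm$ splits \cite[Thm.~0.2]{M1}, and for cones in characteristic zero it follows from \cite[Thm.~1.1]{KM}. The conjecture itself concerns arbitrary singularities and relative $K$-groups.

\begin{conj}[{\cite[Conj.~1.2]{KM}}]\label{conj}
Let $A$ be a Noetherian local $\Q$-algebra and $I$ an ideal. Suppose that
\begin{equation}\label{eq:square}
\xymatrix@=1.2pc{Y\ar[r]\ar[d]&X\ar[d]\\ \Spec(A/I)\ar[r]&\Spec(A)}
\end{equation}
is an abstract blow-up square with $X$ regular. Then, for each $n\in\Z$, the map
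\[K_n(A,I)\To K_n(A/I^r,I/I^r)\oplus K_n(X,Y_\red)\]
is injective for $r\gg0$.
\end{conj}

Krishna and Morrow verified this for $n=0,1$ and for normalisations of one-dimensional rings. Their main theorem \cite[Thm.~1.3]{KM} proves it when $A$ is quasi-excellent and either $n=2$, or $n\ge2$ and $Y_\red$ is regular. We determine exactly the degrees in which it holds.

\begin{thm}\label{thm:conj}
Conjecture \ref{conj} is true for every $n\ge0$. It is false for every $n<0$.
\end{thm}

The positive half is a consequence of the following theorem, whose conclusion does not mention a resolution.

\begin{thm}\label{thm:main}
Let $A$ be a Noetherian local ring containing a field, and $I$ an ideal such that $\Spec(A)\setminus V(I)$ is regular. Assume that
\begin{enumerate}
\item[(i)] $A$ is quasi-excellent, of any characteristic; or
\item[(ii)] $A$ is a $\Q$-algebra and there is a square as in Conjecture \ref{conj}.
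\end{enumerate}
Then, for each $n\ge0$ and $r\gg0$, both of the following maps are injective:
\begin{align*}
K_n(A)&\To K_n(A/I^r)\oplus KH_n(A),\\
K_n(A,I)&\To K_n(A/I^r,I/I^r)\oplus KH_n(A,I).
\end{align*}
\end{thm}

In particular, whenever the theorem applies and a square \eqref{eq:square} with $X$ regular is given, we obtain for all $n\ge1$ short exact sequences of pro abelian groups
\begin{equation}\label{eq:ses}
0\to K_n(A,I)\to\{K_n(A/I^r,I/I^r)\}_r\oplus K_n(X,Y_\red)\to\{K_n(rY,Y_\red)\}_r\to0,
\end{equation}
where $rY=X\times_AA/I^r$. We do not know whether, given a resolution, quasi-excellence can also be dropped in characteristic $p$. The hypothesis that $A$ contains a field cannot be dropped (Example \ref{ex:mixed}). A second injectivity statement suggested in \cite{KM} turns out to be false (Example \ref{ex:K3}).

We keep the strategy of \cite{KM}, which is to play two ranges of weights against each other. The group $K_n$ of a local ring lives in weights $\le n$, so one tries to show that the obstruction to injectivity lives in weights $>n$. In \cite{KM} the obstruction is measured by comparing $rY$ with $Y_\red$, and the singularities of $Y_\red$ then get in the way. We compare $K$ with $KH$ instead, using the motivic filtrations of Elmanto--Morrow \cite{EM} and Bachmann--Elmanto--Morrow \cite{BEM}. The required vanishing is Theorem \ref{thm:vanishing}. In characteristic zero we prove it with a bound which is uniform over all divisors in smooth affine varieties, and this uniformity is what removes excellence. In characteristic $p$ we combine a singular version of Morrow's pro Cartier isomorphism \cite{M3} with a bound on torsion coming from Gabber's local uniformisation. The latter theorem was applied to $K$-theory earlier by Kelly \cite{Kel}.

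\subsection{Notations and hypotheses}
Rings are commutative, quasi-excellent rings are Noetherian, and $K$-theory is non-connective. Differential forms and cyclic homology are taken over the prime field. We write $L\Omega^a$ for the derived exterior powers of the cotangent complex, and $L\Omega^{<j}$ for the derived de Rham complex modulo the $j$th step of its Hodge filtration. Tensor products of complexes are derived, and $H_k=H^{-k}$.

For a presheaf $E$ of spectra or complexes we put $E(A,I)=\fib(E(A)\to E(A/I))$, and similarly for schemes. It is \emph{finitary} if it commutes with filtered colimits of rings. Its cdh sheafification is $L_\cdh E$. A pro abelian group $\{G_r\}_r$ is zero if for every $r$ some transition map $G_s\to G_r$ is zero. Theorem numbers in \cite{BEM,EM,KM,M1} refer to the arXiv versions.

\section{Injectivity assertions and counterexamples}
In this section we relate Theorem \ref{thm:main} to the conjecture, and give the examples which mark the limits of our results. Let $A$ be a Noetherian local ring. Following \cite{KM}, an abstract blow-up square \eqref{eq:square} with $X$ regular is called a \emph{resolution square}, and we consider the assertions
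\begin{enumerate}
\item[(2)$_n$] $K_n(A,I)\to K_n(A/I^r,I/I^r)\oplus K_n(X,Y_\red)$ is injective for $r\gg0$;
\item[(4)$_n$] $K_n(X)\to K_n(rY)\oplus K_n(X\setminus Y)$ is injective for $r\gg0$.
\end{enumerate}
The numbering is that of \cite[\S2]{KM}, where both are put forward as plausible in general. By pro cdh descent \cite[Thm.~A]{KST}, the maps $\{K_n(A,I^r)\}_r\to\{K_n(X,rY)\}_r$ are isomorphisms.

\begin{lem}\label{lem:relations}
\begin{enumerate}
\item[(i)] Given a resolution square, the injectivity of the second map of Theorem \ref{thm:main} for $r\gg0$ implies (2)$_n$.
\item[(ii)] If (2)$_n$ and (2)$_{n-1}$ hold, then \eqref{eq:ses} is exact.
\item[(iii)] If $A$ is a quasi-excellent $\Q$-algebra and $\Spec(A)\setminus V(I)$ is regular, then a resolution square exists.
\end{enumerate}
\end{lem}
\begin{proof}
(i): By cdh descent $KH(A,I)\simeq KH(X,Y_\red)$, so the map $K_n(A,I)\to KH_n(A,I)$ factors through $K_n(X,Y_\red)$.

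(ii): By pro cdh descent the three middle terms of \eqref{eq:ses} belong to a long exact sequence. The hypotheses say that the two adjacent boundary maps vanish.

(iii): Take the disjoint union of desingularisations of the reduced irreducible components of $\Spec(A)$, each an isomorphism over the regular locus \cite{Te}.
\end{proof}

\begin{exm}[$n<0$]\label{ex:negative}
Let $m\ge1$, let $k$ be a field of characteristic zero, and let $Y\subset\mathbb P^{m+1}_k$ be a smooth hypersurface of degree $m+3$. Let $(A,\fm)$ be the local ring at the vertex of the cone over $Y$, and $X$ the blow-up of $\fm$. This gives a resolution square with $I=\fm$ and exceptional fibre $Y$. We show that (2)$_{-m}$ fails. The negative $K$-groups of cones are known \cite{CHWW}, but the calculation we need is short.

The scheme $X$ is a localisation of the total space of a line bundle on $Y$, and $Y$ is the zero section. Hence $K_0(X)\cong K_0(Y)$, the inclusion $Y\subset X$ has a retraction, and $K_q(X,Y)=0$ for all $q\le0$. Also $K_q(A/\fm^r,\fm/\fm^r)=0$ for $q\le0$, by nil-invariance. So the target of the map in (2)$_{-m}$ is zero, while its source is
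\[K_{-m}(A,\fm)\cong\{K_{-m}(A,\fm^r)\}_r\cong\{K_{-m}(X,rY)\}_r\cong\{K_{1-m}(rY,Y)\}_r.\]
Let $\cI$ be the ideal sheaf of $Y$. The Zariski sheaves $\mathcal K_q(rY,Y)$ vanish for $q\le0$, and the logarithm identifies $\mathcal K_1(rY,Y)$ with $\cI/\cI^r=\bigoplus_{t=1}^{r-1}\cO_Y(t)$. Since $\dim Y=m$, the descent spectral sequence gives
\[K_{1-m}(rY,Y)\cong\bigoplus_{t=1}^{r-1}H^m(Y,\cO_Y(t)).\]
As $\omega_Y=\cO_Y(1)$, the summand $t=1$ is $k$ and the others vanish. Thus $K_{-m}(A,\fm)\cong k\ne0$.
\end{exm}

\begin{exm}[Mixed characteristic]\label{ex:mixed}
Let $B=\Z_{(5)}\times\Z_{(5)}$, and let $A\subset B$ be the subring of pairs which are congruent modulo $5$. Take $I=\fm=5B$ and $X=\Spec(B)$. We show that (2)$_2$ fails.

The ideals $J_1=(5,0)A$ and $J_2=(0,5)A$ have zero intersection and sum $\fm$. By \cite{GL} their birelative $K_2$ is $J_1\otimes_AJ_2\cong\Z/5$, so there is an exact sequence
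\[K_3(B,5B)\To\Z/5\To K_2(A,\fm)\To K_2(B,5B).\]
The first group is finite of order prime to $5$, because $K_3(\Q)=\Z/48$, $K_3(\F_5)=\Z/24$ and $K_4(\F_5)=0$. Therefore $K_2(A,\fm)$ has an element of order $5$ which dies in $K_2(B,5B)$.

The units of $A/\fm^r$ are generated by $2$ and $u=(6,1)$. As $K_2$ of a local ring is generated by symbols, $K_2(A/\fm^r)[\frac12]$ is generated by $\{u,2\}$. In $A/\fm^r$ we have $1+u=2u^e$ for some integer $e$, so the Steinberg relation $\{-u,1+u\}=0$ kills this generator. Hence $K_2(A/\fm^r,\fm/\fm^r)[\frac16]=0$, and our element dies in $K_2(A/\fm^r,\fm/\fm^r)$ for every $r$.
\end{exm}

\begin{exm}[Failure of (4)$_3$]\label{ex:K3}
Let $(A,\fm)$ be the local ring at the node of a very general complex quartic surface with one node. The minimal resolution $S$ of the quartic is a K3 surface with $\mathrm{Pic}(S)=\Z h\oplus\Z Y$, where $Y\cong\mathbb P^1$ is the exceptional curve, $Y^2=-2$ and $h\cdot Y=0$. Let $X$ be the base change of $S$ to $A$, and $I=\fm$.

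By Suslin \cite{Su}, $K_4(\C;\Q/\Z)$ agrees with the topological $K$-group $\Q/\Z$. Let $\eta$ be its element of order two, and $\xi\in K_3(\C)$ the Bockstein of $\eta$. Put $e=[\cO_Y]\in K_0(S)$. The class $e\xi\in K_3(X)$ dies on $X\setminus Y$. Since $H^1(Y,\cO(2t))=0$ for $t\ge1$, the spectral sequence used in Example \ref{ex:negative} gives $K_0(rY)\cong K_0(Y)$. In this group $e=1-[\cO(2)]$ is divisible by $2$, so $e\xi$ dies on every $rY$.

Suppose that $e\xi=0$ in $K_3(X)$. Then $e\xi$ vanishes on a Zariski open $V\subset S$ containing $Y$, so $e\eta$ comes from $K_4(V)\otimes\Q/\Z$. The $i$th Chern character of $K_4(V)$ takes values in the Hodge filtration step $F^iH^{2i-4}(V,\C)$, which is zero for all $i$ because $\dim V=2$. So $K_4(V)\to KU^{-4}(V)$ has torsion image, and $e\eta$ dies in $KU^{-4}(V;\Q/\Z)$. This means that $e$ is divisible by $2$ in $KU^0(V)$ modulo torsion. Taking $c_1$, we see that $Y$ has even intersection number with every class in $H_2(V,\Z)$.

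But $\mathrm{Pic}(S)$ is primitive in the unimodular lattice $H^2(S,\Z)$, so some $\gamma\in H_2(S,\Z)$ has $\gamma\cdot h=0$ and $\gamma\cdot Y=1$. Each curve in $S\setminus V$ misses $Y$, so its class is a multiple of $h$. Hence $\gamma$ lifts to $H_2(V,\Z)$, a contradiction.
\end{exm}

\section{Vanishing of some relative motivic cohomology}
In this section all schemes are quasi-compact and quasi-separated over a prime field. We use the following facts from \cite{EM,BEM}.

\smallskip
\noindent\textbf{(M1)} There are natural $\mathbb N$-indexed filtrations $\Fil^\star$ on $K$ and $KH$, compatible with $K\to KH$, with graded pieces $\Z(j)^\mot[2j]$ and $\Z(j)^\A[2j]$. These graded pieces are finitary Nisnevich sheaves, $\Z(j)^\A$ is a cdh sheaf, and $\Z(j)^\mot$ satisfies pro cdh descent on Noetherian schemes. On a Noetherian scheme of dimension $d$, both $\Fil^jK$ and $\Fil^jKH$ are $(j-d)$-connective \cite[Thms.~1.1, 1.14, 1.15]{EM}, \cite[Thm.~1.1]{BEM}.

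\smallskip
We put
\[\cW=\fib(K\to KH),\qquad W(j)=\fib(\Z(j)^\mot\to\Z(j)^\A).\]
Thus $\cW$ is filtered with graded pieces $W(j)[2j]$.

\smallskip
\noindent\textbf{(M2)} $W(j)$ vanishes on regular Noetherian schemes, and $W(j)[\frac1p]=0$ in characteristic $p$ \cite[Thm.~1.4]{EM}.

\smallskip
\noindent\textbf{(M3)} As a filtered spectrum, $K$ is the pullback of $KH\to L_\cdh TC\leftarrow TC$ \cite[\S1.2]{EM}. In characteristic zero the graded pieces of $TC=HC^-$ are $R\Gamma(-,\widehat{L\Omega}{}^{\ge j})[2j]$, and $W(j)\simeq G(j)[-1]$, where
\[G(j)=\fib\big(R\Gamma(-,L\Omega^{<j})\to R\Gamma_\cdh(-,\Omega^{<j})\big).\]
In characteristic $p$ they are $\Z_p(j)^\syn[2j]$, and $W(j)\simeq\fib(\Z_p(j)^\syn\to L_\cdh\Z_p(j)^\syn)$. Writing $\F_p(j)=\Z_p(j)^\syn/p$, both $\Z(j)^\A/p$ and $L_\cdh\F_p(j)$ lie in cohomological degrees $\ge j$; this follows from \cite[Thm.~1.1(5)]{BEM} and \cite[Thms.~1.1(4), 1.6]{EM}.

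\smallskip
\noindent\textbf{(M4)} Left Kan extension of $\Fil^\star K$ from smooth algebras gives a filtration $\Fil^\star_{\rm lse}$ on the connective $K$-theory of any ring $B$, which maps to $\Fil^\star K(B)$. If $B$ is local, its graded pieces are identified with $(\tau^{\le j}\Z(j)^\mot(B))[2j]$, and $H^j(\Z(j)^\mot(B))$ is the improved Milnor $K$-group $\widehat K^M_j(B)$ \cite[\S1.3]{EM}.

\smallskip
The rest of the section proves the following.

\begin{thm}\label{thm:vanishing}
Under the hypotheses of Theorem \ref{thm:main}, we have $\{H^m(W(j)(A,I^r))\}_r=0$ for all $m\le j$.
\end{thm}

By (M1), these pro groups do not change if we replace $(A,I^r)$ by $(X,rY)$ for any abstract blow-up square \eqref{eq:square}, with $X$ regular or not. By the \v Cech spectral sequence, their vanishing in degrees $\le j$ may then be checked on the members of a finite affine cover of $X$ and their intersections.

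\subsection{Characteristic zero}
Since $G(0)=0$, we fix $j\ge1$ and put $c=2^{j(j+1)/2}$. It will be essential that $c$ depends only on $j$.

\begin{lem}\label{lem:snc}
Let $X$ be a smooth $\Q$-scheme and $D$ an effective divisor whose support $E$ has strict normal crossings. Then $H^m(G(j)(cD))\to H^m(G(j)(D))$ is zero for $m\le j-2$.
\end{lem}
\begin{proof}
Let $E_s$ be the components of $E$. For any effective divisor $D$ with support $E$, put $\cF_D^\bullet=\Omega_X^\bullet(\log E)(-D)$. This is a differential graded ideal of $\Omega^\bullet_X$ containing $\cO_X(-D)$. There is the standard exact sequence
\[0\To\Omega_X^a/\cF^a_E\To\bigoplus_s\Omega^a_{E_s}\To\bigoplus_{s<t}\Omega^a_{E_s\cap E_t}\To\cdots.\]
The Zariski and cdh cohomology of $\Omega^a$ agree on smooth $\Q$-schemes \cite[\S2]{CHW}. So Mayer--Vietoris for the closed cover $\{E_s\}$ gives $R\Gamma_\cdh(D,\Omega^{<j})\simeq R\Gamma(E,\Omega^{<j}_X/\cF_E^{<j})$. Hence $G(j)(D)$ is the hypercohomology of the fibre of the composition
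\[L\Omega_D^{<j}\xrightarrow{\ \alpha\ }\Omega_D^{<j}\xrightarrow{\ \beta\ }\Omega_X^{<j}/\cF_D^{<j}\xrightarrow{\ \gamma\ }\Omega_X^{<j}/\cF_E^{<j}.\]

The complex $\cF^\bullet_E/\cF^\bullet_D$ is acyclic. Indeed, it is filtered by complexes $\cF^\bullet_{D'}/\cF^\bullet_{D'+E_s}$ with $D'\ge E$. If $x$ is a local coordinate defining $E_s$, then contraction with $x\partial_x$ is a homotopy on such a complex from zero to multiplication by the multiplicity of $E_s$ in $D'$, which is a positive integer. It follows that $\fib(\gamma)=(\cF_E/\cF_D)^{<j}$ has cohomology sheaves only in degree $j-1$. So $\mathbb H^m(E,\fib(\beta\alpha))\to H^m(G(j)(D))$ is surjective for $m\le j-2$.

Now $\fib(\beta\alpha)$ has a filtration, natural in $D$, whose $j(j+1)/2$ graded pieces are shifts of the sheaves
\[\mathcal H_k(L\Omega^a_D)\quad(1\le k\le a<j),\qquad \ker(\Omega^a_D\to\Omega_X^a/\cF_D^a)\quad(0\le a<j).\]
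Restriction from $2D$ to $D$ is zero on each of them. For the first kind, the transitivity filtration shows that $\mathcal H_k(L\Omega_D^a)$ is naturally a subquotient of
\[\Omega_X^{a-k}\otimes\big(\cO_X(-kD)/\cO_X(-(k+1)D)\big),\]
and $2k\ge k+1$. For the second kind, $\cF^a_{2D}\subset\Omega^a_X(-D)$. The restriction from $cD$ to $D$ is a composition of $j(j+1)/2$ such maps, so it is zero on $\mathbb H^*(E,\fib(\beta\alpha))$.
\end{proof}

\begin{lem}\label{lem:principal}
Let $R$ be a regular Noetherian $\Q$-algebra and $f\in R$. Then the map $H^m(G(j)(R/f^c))\to H^m(G(j)(R/f))$ is zero for $m\le j-2$.
\end{lem}
\begin{proof}
By N\'eron--Popescu desingularisation, $R$ is a filtered colimit of smooth $\Q$-algebras. Since $G(j)$ is finitary and $c$ is independent of $(R,f)$, we may assume that $R$ is a smooth domain. If $f=0$ we apply (M2), so assume $f\neq0$ and put $Z=\Spec(R/f)$.

Choose a composition $\pi:X'\to\Spec(R)$ of blow-ups in smooth centres such that the divisor $D$ of $\pi^*f$ has strict normal crossing support. Then $R\pi_*\cO_{X'}=\cO$, and $X'$ and $Z$ are Tor-independent over $R$. Hence $\rho:D\to Z$ is proper of finite Tor dimension, with $R\rho_*\cO_D=\cO_Z$. By the projection formula, $R\rho_*$ is left inverse to $\rho^*$ on perfect complexes. As $K$ and $KH$ are compatibly functorial for these functors, $\cW(Z)\to\cW(D)$ is split injective.

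We have $\cW\simeq\fib(HC\to L_\cdh HC)[1]$ by \cite[Thm.~1.6]{CHW}, and the Hodge decomposition \cite[\S4.6]{Lo} exhibits $L\Omega^{<j}[2j-2]$ as a natural summand of $HC$. So $G(j)[2j-1]$ is a natural summand of $\cW$, and $H^m(G(j)(Z))\to H^m(G(j)(D))$ is injective. The assertion now follows from Lemma \ref{lem:snc}.
\end{proof}

\begin{prop}\label{prop:regular}
Let $R$ be a regular Noetherian $\Q$-algebra and $J$ any ideal. Then $\{H^m(G(j)(R/J^r))\}_r=0$ for all $j$ and all $m\le j-2$.
\end{prop}
\begin{proof}
We use induction on the number of generators of $J$, for all $j$ at once. The principal case follows from Lemma \ref{lem:principal}. Otherwise write $J=J'+(f)$, where $J'$, and so also $fJ'$, has fewer generators.

The pro Hochschild--Kostant--Rosenberg theorem \cite{M2} says that, for any ideal $\mathfrak b$ of $R$, the map $\{\Omega^a_R\otimes_RR/\mathfrak b^r\}_r\to\{L\Omega^a_{R/\mathfrak b^r}\}_r$ is an isomorphism on pro homology groups. We tensor the flat module $\Omega^a_R$ with the exact sequences
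\[0\To R/(J'^r\cap(f^r))\To R/J'^r\oplus R/f^r\To R/(J'^r+(f^r))\To0.\]
The ideals on the left are cofinal with the powers of $fJ'$ by the Artin--Rees lemma, and those on the right with the powers of $J$. Since cdh cohomology satisfies Mayer--Vietoris for closed covers, we obtain an exact sequence
\begin{multline*}
\{H^m(G(j)(R/J'^r))\oplus H^m(G(j)(R/f^r))\}_r\To\{H^m(G(j)(R/J^r))\}_r\\
\To\{H^{m+1}(G(j)(R/(fJ')^r))\}_r.
\end{multline*}
By induction the middle term vanishes for $m\le j-3$, for every $j$.

It remains to treat $m=j-2$. The fibre of $G(j+1)\to G(j)$ is the shift by $[-j]$ of $\fib(L\Omega^j\to R\Gamma_\cdh(-,\Omega^j))$. On the system $\{R/J^r\}_r$ the latter has no pro cohomology in negative degrees, again by the pro HKR theorem. Hence
\[\{H^{j-2}(G(j+1)(R/J^r))\}_r\To\{H^{j-2}(G(j)(R/J^r))\}_r\]
is surjective, and we have just shown that its source is zero.
\end{proof}

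\begin{proof}[Proof of Theorem \ref{thm:vanishing} in characteristic zero]
In both cases there is a resolution square, by Lemma \ref{lem:relations}(iii). So it is enough to treat $W(j)(R,J^r)$ with $R$ regular. By (M2) and (M3) this complex is $G(j)(R/J^r)[-2]$, and Proposition \ref{prop:regular} applies.
\end{proof}

\subsection{Characteristic $p$}
We first show that it is enough to work modulo $p$.

\begin{prop}\label{prop:bounded}
If $B$ is a quasi-excellent local $\F_p$-algebra, then each group $H^m(W(j)(B))$ is killed by a power of $p$.
\end{prop}
\begin{proof}
Consider the presheaf of rational spectra $\cV=\cW^\wedge_p[\frac1p]$ on separated $B$-schemes of finite type. We claim that $\cV=0$.

By (M3), the total fibre of $\cW$ on an abstract blow-up square agrees with that of $TC$, so it is $p$-complete. It also vanishes after inverting $p$, by (M1) and (M2). Hence the Nisnevich sheaf $\cV$ is a cdh sheaf. The cdh topos of $B$ is hypercomplete \cite{EHIK}, and henselian valuation rings form a conservative family of points \cite{GK}. So let $x\in\pi_n\cV(S)$, and let $\Spec(V)\to S$ be a map with $V$ a henselian valuation ring. We must find a factorisation $\Spec(V)\to T\to S$, with $T$ of finite type, such that $x|_T=0$.

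By Gabber's weak local uniformisation theorem \cite[Exp.~VII, Thm.~1.1]{ILO}, there is an h-cover $S'\to S$ of finite type with $S'$ regular. Then $\cV(S')=0$. The integral closure $\overline V$ of $V$ in an algebraic closure of its fraction field is a valuation ring. An h-cover is refined by an open cover of a proper surjection, so $\Spec(\overline V)\to S$ lifts to $S'$. Since $\overline V$ is a filtered union of finite free $V$-algebras, the lift is defined over one of them, of some rank $\delta\ge1$. Spreading out gives a factorisation $\Spec(V)\to T\to S$ and a finite free map $T'\to T$ of rank $\delta$ such that $T'\to S$ factors through $S'$. Then $x|_{T'}=0$, and the transfer gives $\delta x|_T=0$. So $x|_T=0$, which proves the claim.

The filtration on $\cW(B)$ induces one on $\cV(B)$, with graded pieces $W(j)(B)^\wedge_p[\frac1p][2j]$. The associated spectral sequence converges, by the connectivity bound in (M1). The absolute Frobenius acts on it. It acts naturally as $p^j$ on $\Z_p(j)^\syn$, as one sees from the description by logarithmic Hodge--Witt sheaves \cite[\S8]{BMS}, and hence as $p^j$ on the $j$th graded piece. Since all terms are $\Q$-vector spaces, the differentials vanish. Therefore $W(j)(B)^\wedge_p[\frac1p]=0$ for all $j$.

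The map $W(j)(B)\to W(j)(B)^\wedge_p$ is now an equivalence both modulo $p$ and after inverting $p$, so it is an equivalence. Thus $H^m(W(j)(B))$ is derived $p$-complete and $p$-power torsion. Such a group has bounded exponent \cite{Bh}.
\end{proof}

Write $F_*$ for restriction of scalars along Frobenius. For a smooth $\F_p$-algebra put $\cB^j=d\Omega^{j-1}\subset F_*\Omega^j$ and $\cQ^j=F_*\Omega^j/\cB^j$. The Cartier isomorphism gives exact sequences of projective modules
\begin{equation}\label{eq:cartier}
0\to\cB^j\to F_*\Omega^j\to\cQ^j\to0,\qquad 0\to\Omega^j\xrightarrow{C^{-1}}\cQ^j\to\cB^{j+1}\to0.
\end{equation}
Below, $M$ stands for any of the functors $\Omega^j$, $F_*\Omega^j$, $\cB^j$, $\cQ^j$, and $LM(R)$ for the connective complex of $R$-modules obtained by left Kan extension from polynomial algebras. Since $\cB^0=0$, the sequences \eqref{eq:cartier} allow a d\'evissage: a property satisfying two-out-of-three holds for all $M$ once it holds for all $\Omega^j$ and $F_*\Omega^j$. In particular $LM=M$ on smooth algebras, so $LM(R)$ is a flat module when $R$ is regular, by N\'eron--Popescu. For every $\F_p$-algebra $R$ there is a natural equivalence
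\begin{equation}\label{eq:syn}
\F_p(j)(R)\simeq\fib\big(L\Omega^j(R)\xrightarrow{1-C^{-1}}L\cQ^j(R)\big)[-j].
\end{equation}
This holds for smooth algebras by \cite[\S8]{BMS}, and in general because $\F_p(j)$ is left Kan extended from polynomial algebras \cite[Thm.~5.1]{AMMN}.

\begin{lem}\label{lem:basechange}
Let $R\to R'$ be a finite type map of Noetherian $\F_p$-algebras, and let $g\in R'$ be such that $R'[\frac1g]$ is \'etale over $R$. Then each homology module of the cone of $LM(R)\otimes_RR'\to LM(R')$ is killed by a power of $g$.
\end{lem}
\begin{proof}
Call a bounded below complex \emph{negligible} if each of its homology modules is killed by a power of $g$. This property satisfies two-out-of-three, and is preserved by tensoring with a connective complex.

For $M=\Omega^j$ the cone is filtered by the complexes $L\Omega_R^{j-b}\otimes_RL\Omega^b_{R'/R}$ with $1\le b\le j$. The homology modules of $L\Omega^b_{R'/R}$ are finitely generated and vanish after inverting $g$, so the cone is negligible.

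For $M=F_*\Omega^j$ the map factors as
\[F_*L\Omega^j_R\otimes_RR'\To F_*(L\Omega^j_R\otimes_RR')\To F_*L\Omega^j_{R'}.\]
The second arrow has negligible cone by the previous case. The first is obtained from the derived relative Frobenius $F_*R\otimes_RR'\to F_*R'$ by tensoring over $F_*R$ with $F_*L\Omega^j_R$. The homology modules of the source and target of the relative Frobenius are finitely generated over the Noetherian ring $H_0(F_*R\otimes_RR')$, and it is an equivalence after inverting $g$. So its cone is negligible. The other cases follow by d\'evissage.
\end{proof}

The next lemma is a case of a theorem of Heitmann \cite{He}. We include a deduction from the Cohen--Gabber theorem.

\begin{lem}\label{lem:cohen}
Let $R$ be a complete Noetherian local domain of characteristic $p$, and $\fp$ a prime such that $R_\fp$ is regular. Then there is a finite map from a regular ring to $R$ which is \'etale at $\fp$.
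\end{lem}
\begin{proof}
Let $h$ be the height of $\fp$. By prime avoidance, choose $f_1,\dots,f_h\in\fp$ which generate $\fp R_\fp$ and generate an ideal of height $h$ in $R$. Then $\overline R=(R/(f_1,\dots,f_h))_\red$ is equidimensional and has $\fp$ as a minimal prime. By the Cohen--Gabber theorem \cite[Thm.~7.1]{GO}, $\overline R$ is finite, torsion-free and generically \'etale over a power series ring $k[[t_1,\dots,t_e]]$, where $k$ is a coefficient field. As $k$ is formally smooth over $\F_p$, we may lift $k$ and the $t_i$ to $R$. Sending $x_i$ to $f_i$, we obtain a finite map $k[[t_1,\dots,t_e,x_1,\dots,x_h]]\to R$. The prime $\fp$ lies over $(x_1,\dots,x_h)$, the residue field extension there is separable, and the $x_i$ map to a regular system of parameters of $R_\fp$. So the map is flat and unramified at $\fp$.
\end{proof}

For a Noetherian $\F_p$-algebra $R$, let $\fa(R)$ be the set of $g\in R$ with the following property: for each $M$ and each $k\ge1$, some power of $g$ kills $H_k(LM(R)\otimes_RN)$ for all $R$-modules $N$. This is a radical ideal, and it is the unit ideal if $R$ is regular. In the situation of Lemma \ref{lem:basechange} we have
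\begin{equation}\label{eq:a}
g\cdot\fa(R)\subset\fa(R').
\end{equation}

\begin{prop}\label{prop:flat}
Let $A$ be a quasi-excellent local $\F_p$-algebra which is regular outside $V(I)$. Then $I\subset\fa(A)$.
\end{prop}
\begin{proof}
Suppose first that $A$ is complete. Since $\fa(A)$ is radical, it suffices to show that $\fa(A)\not\subset\fp$ whenever $A_\fp$ is regular. Let $\fq$ be the unique minimal prime contained in $\fp$. By Lemma \ref{lem:cohen} and \eqref{eq:a}, there is $g\in A\setminus\fp$ whose image lies in $\fa(A/\fq)$. We may also arrange that $g\fq=0$. Then Lemma \ref{lem:basechange} applies to $A\to A/\fq$, and shows that for each $k\geq1$ a power of $g$ kills $H_k(LM(A)\otimes_AN)$ for all $A/\fq$-modules $N$. An arbitrary $A$-module $N$ is an extension of $N/\fq N$ by the module $\fq N$, which is killed by $g$. Hence $g\in\fa(A)$.

In general $A\to\widehat A$ is regular, so $\widehat A$ is regular outside $V(I\widehat A)$, and $I\widehat A\subset\fa(\widehat A)$. It remains to show that
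\[H_k(LM(A)\otimes_AN)\To H_k(LM(\widehat A)\otimes_AN)\]
is injective for every $A$-module $N$. By N\'eron--Popescu we may replace $\widehat A$ by a smooth, faithfully flat $A$-algebra. Such an algebra maps to a faithfully flat \'etale $A$-algebra $A'$. But $LM(A')\simeq LM(A)\otimes_AA'$ by Lemma \ref{lem:basechange} with $g=1$, so injectivity holds for $A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing} in characteristic $p$]
We first prove that
\begin{equation}\label{eq:modp}
\{H^m(W(j)(A,I^r)/p)\}_r=0\qquad(m\le j).
\end{equation}
Blow up $I$, and cover the blow-up by its standard affine charts. As explained after Theorem \ref{thm:vanishing}, it suffices to prove \eqref{eq:modp} with $(A,I^r)$ replaced by $(R,f^r)$, where $R$ is a finite intersection of charts. Here $R$ is of finite type over $A$, the ideal $IR$ is generated by an element $f\in I$ which is a non-zero-divisor in $R$, and $\Spec R[\frac1f]$ is an open subscheme of $\Spec(A)\setminus V(I)$. By Proposition \ref{prop:flat} and \eqref{eq:a}, we have $f\in\fa(R)$.

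The map $\{LM(R)\otimes_RR/f^r\}_r\to\{LM(R/f^r)\}_r$ is an isomorphism on pro homology groups. For $M=\Omega^j$ this follows from the transitivity filtration, because $L\Omega^1_{(R/f^r)/R}=(f^rR/f^{2r}R)[1]$ and the transition map from $2r$ to $r$ is zero on this module. The case $M=F_*\Omega^j$ follows, since $F_*L\Omega^j_R\otimes_RR/f^r=F_*(L\Omega^j_R\otimes_RR/f^{pr})$. The other cases follow by d\'evissage. Consequently $\{H_k(LM(R,f^r))\}_r$ is isomorphic to the tower
\[H_k(LM(R))\xleftarrow{\ f\ }H_k(LM(R))\xleftarrow{\ f\ }\cdots.\]
For $k\ge1$ this is zero, as $f\in\fa(R)$. For $k=0$ it injects into $H_0(LM(R))[\frac1f]$. Indeed, the $f$-power torsion of $H_0(LM(R))$ is a quotient of $H_1(LM(R)\otimes_R(R[\frac1f]/R))$, so it is killed by a fixed power of $f$.

By \eqref{eq:syn} we conclude that $\{H^m(\F_p(j)(R,f^r))\}_r=0$ for $m<j$, and that
\begin{equation}\label{eq:generic}
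\{H^j(\F_p(j)(R,f^r))\}_r\To H^j(\F_p(j)(R[\tfrac1f]))
\end{equation}
is injective, since it is so after composing with the map to $\Omega^j_{R[1/f]}$. The ring $R[\frac1f]$ is regular, so $\F_p(j)$ and $L_\cdh\F_p(j)$ agree on it. Thus \eqref{eq:generic} factors through $H^j(L_\cdh\F_p(j)(R,f))$. By (M3), the complex $L_\cdh\F_p(j)(R,f)$ lies in degrees $\ge j$, and $W(j)(R,f^r)/p$ is the fibre of $\F_p(j)(R,f^r)\to L_\cdh\F_p(j)(R,f)$. This proves \eqref{eq:modp}.

Now fix $m\le j$ and put $H_r=H^m(W(j)(A,I^r))$. By \eqref{eq:modp} we have $\{H_r/p\}_r=0$. So, given $r$ and $e$, the image of $H_s\to H_r$ lies in $p^eH_r$ for $s\gg r$. By Proposition \ref{prop:bounded}, applied to $A$ and $A/I^r$, we have $p^eH_r=0$ for some $e$. Hence $\{H_r\}_r=0$.
\end{proof}

\section{The main results}
We now return from motivic cohomology to $K$-theory. Fix $n\ge0$, and write $K^{\le n}$, $KH^{\le n}$ and $\cW^{\le n}$ for the quotients of $K$, $KH$ and $\cW$ by $\Fil^{n+1}$. There is a fibre sequence $\cW^{\le n}\to K^{\le n}\to KH^{\le n}$.

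\subsection{Proof of Theorem \ref{thm:main}}
The first lemma is an integral form of \cite[Lem.~4.1]{KM}. It is the only place where $n\ge0$ is needed.

\begin{lem}\label{lem:weights}
Let $B$ be a local ring containing a field and $J$ a proper ideal. Then the maps $K_n(B)\to\pi_nK^{\le n}(B)$ and $K_n(B,J)\to\pi_nK^{\le n}(B,J)$ are injective.
\end{lem}
\begin{proof}
We use the filtration of (M4), and put $P=\Fil^0_{\rm lse}/\Fil^{n+1}_{\rm lse}$. On essentially smooth local rings $\Fil^jK$ is $j$-connective, so $\Fil^j_{\rm lse}$ is $j$-connective on all local rings. Hence
\[\pi_n\Fil^{n+1}_{\rm lse}(B)=0,\qquad\pi_{n+1}\Fil_{\rm lse}^{n+1}(B)=\widehat K^M_{n+1}(B),\]
and likewise for $B/J$. Improved Milnor $K$-theory of a local ring is generated by symbols \cite{Ke}, so $\widehat K^M_{n+1}(B)\to\widehat K^M_{n+1}(B/J)$ is surjective, and $\pi_n\Fil^{n+1}_{\rm lse}(B,J)=0$ too. As $n\ge0$, the groups $K_n(B)$ and $K_n(B,J)$ are computed by connective $K$-theory. They therefore inject into $\pi_nP(B)$ and $\pi_nP(B,J)$.

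On a local ring, the cofibre of $P\to K^{\le n}$ is filtered by the complexes $(\tau^{>j}\Z(j)^\mot)[2j]$ with $0\le j\le n$. So its homotopy groups vanish in degrees $\ge n$, and the same is then true of the relative cofibre for $(B,J)$. Thus $\pi_nP\to\pi_nK^{\le n}$ is injective in both cases.
\end{proof}

\begin{lem}\label{lem:boundary}
Let $B$ be a $\Q$-algebra or a quasi-excellent local $\F_p$-algebra. Then $\pi_n\cW^{\le n}(B)\to\pi_nK^{\le n}(B)$ is injective.
\end{lem}
\begin{proof}
We show that the boundary map $\pi_{n+1}KH^{\le n}(B)\to\pi_n\cW^{\le n}(B)$ is zero.

In characteristic $p$, the spectrum $KH^{\le n}(B)/p$ has homotopy only in degrees $\le n$ by (M3). So the source is $p$-divisible, while the target is killed by a power of $p$ by Proposition \ref{prop:bounded}.

In characteristic zero both functors are finitary, so we may assume that $B$ is of finite type over $\Q$. By (M3) the boundary map factors through $\pi_{n+1}$ of $(\Fil^0/\Fil^{n+1})L_\cdh TC(B)$. The graded pieces of this spectrum are $R\Gamma_\cdh(B,\widehat{L\Omega}{}^{\ge j})[2j]$ for $0\le j\le n$. Finite type $\Q$-schemes are cdh locally smooth, so $R\Gamma_\cdh(B,\widehat{L\Omega}{}^{\ge j})$ lies in cohomological degrees $\ge j$. Hence this $\pi_{n+1}$ vanishes.
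\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $I=A$ then $A$ is regular and $K(A)\simeq KH(A)$, so assume that $I$ is proper. The group $\pi_n\cW^{\le n}(A,I^r)$ has a finite filtration by subquotients of the groups $H^{2j-n}(W(j)(A,I^r))$ with $0\le j\le n$. Since $2j-n\le j$, Theorem \ref{thm:vanishing} shows that
\begin{equation}\label{eq:zero}
\pi_n\cW^{\le n}(A,I^r)\To\pi_n\cW^{\le n}(A,I)
\end{equation}
is zero for $r\gg0$. Fix such an $r$.

Let $x\in K_n(A,I)$ die in $K_n(A/I^r,I/I^r)$ and in $KH_n(A,I)$. Lift it to $y\in K_n(A,I^r)$. Then $y$ dies in $KH_n(A,I^r)=KH_n(A,I)$, so its image in $\pi_nK^{\le n}(A,I^r)$ comes from $\pi_n\cW^{\le n}(A,I^r)$. Since \eqref{eq:zero} is zero, $x$ dies in $\pi_nK^{\le n}(A,I)$. By Lemma \ref{lem:weights}, $x=0$.

Next let $x\in K_n(A)$ die in $K_n(A/I^r)$ and in $KH_n(A)$. Its image in $\pi_nK^{\le n}(A)$ comes from some $w\in\pi_n\cW^{\le n}(A)$. By Lemma \ref{lem:boundary} for $A/I^r$, the class $w$ dies in $\pi_n\cW^{\le n}(A/I^r)$. So it comes from $\pi_n\cW^{\le n}(A,I^r)$, and therefore $w=0$ because \eqref{eq:zero} is zero. By Lemma \ref{lem:weights}, $x=0$.
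\end{proof}

\subsection{Proof of Theorems \ref{thm:isolated} and \ref{thm:conj}}
Theorem \ref{thm:isolated} is the case $I=\fm$ of Theorem \ref{thm:main}(i). In the situation of Conjecture \ref{conj}, the scheme $\Spec(A)\setminus V(I)\cong X\setminus Y$ is regular. So Theorem \ref{thm:main}(ii) and Lemma \ref{lem:relations}(i) prove the conjecture for $n\ge0$, and Example \ref{ex:negative} disproves it for each $n<0$. In the same way, Theorem \ref{thm:main}(i) gives (2)$_n$ for all $n\ge0$ and every resolution square of a quasi-excellent local $\F_p$-algebra. In both settings the exactness of \eqref{eq:ses} for $n\ge1$ follows from Lemma \ref{lem:relations}(ii). \qed

\end{document}
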